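\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\DK}{DK}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\dv}{div}
\newcommand{\iHom}{\underline{\Hom}}
\newcommand{\iEnd}{\underline{\End}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\lgg}{\mathfrak{g}}
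\newcommand{\lu}{\mathfrak{u}}
\newcommand{\la}{\mathfrak{a}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Zz}{\mathcal{Z}}

\begin{document}
\title[Generalized Springer theory for $K$-motives]{Generalized Springer Theory for $K$-motives and Unipotent Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all equivariant reduced $K$-motives with complex coefficients on the nilpotent cone of a reductive group. Their category splits into blocks indexed by cuspidal data, and each block consists of the modules over an ordinary algebra in $K$-motives of a point.

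For connected groups, we show that these algebras have the generic affine Hecke algebras of Lusztig and Aubert--Moussaoui--Solleveld, with unequal parameters, as idempotent truncations. The two are Morita equivalent away from roots of unity. We deduce a $K$-motivic realization of all unipotent representations of all pure inner twists of a split reductive $p$-adic group. This extends Eberhardt's theorem on the Springer motive and the Iwahori block.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Let $G$ be a complex reductive group with nilpotent cone $\Nn$. For $G$ connected with simply connected derived group, Eberhardt \cite{Eb} lifted the Kazhdan--Lusztig description \cite{KL} of the affine Hecke algebra to an equivalence
$$\D_{\mathrm{perf}}(\Hh_{\mathrm{aff},\mathbf q})\simeq \DK^{\mathrm{Spr}}(\Nn/(G\times\Gm)).$$
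The right-hand side is the thick subcategory of reduced $K$-motives generated by one object, the direct image of the unit under the Springer resolution. Specializing $\mathbf q$ yields the Iwahori block of the dual $p$-adic group.

This leaves two questions. What are the other $K$-motives on the nilpotent cone? And can $K$-motives reach the other unipotent blocks, which Lusztig \cite{L95a} described by affine Hecke algebras with unequal parameters? We answer both for complex coefficients.

\subsection{All $K$-motives on the nilpotent cone}
We write $\DK$ for the presentable category of reduced $K$-motives with complex coefficients. We let $t\in\Gm$ act on $\Nn$ by $t^{-2}$, so that $R(\Gm)=\C[\vv^{\pm1}]$ with $\mathbf q=\vv^2$.

A \emph{cuspidal datum} $\cc=(S,\sigma,\phi,\rho)$ consists of a torus, a semisimple element and an $\mathrm{SL}_2$ in $G$, together with a cuspidal representation $\rho$ of the component group of their centralizer such that $\rho(\sigma)=1$. See Section~\ref{sec:data} for the precise definition. To $\cc$ we attach an ordinary $\C[\vv^{\pm1}]$-algebra $\Ss_\cc$.

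\begin{theorem*}[Theorem \ref{thm:A}]
For every reductive group $G$, connected or not, there is an equivalence
$$\DK(\Nn/(G\times\Gm))\simeq\DK(\pt)\otimes\prod_\cc\D(\Ss_\cc).$$
\end{theorem*}
The left-hand side is the whole category, with no Springer or Tate condition, and no value of $\vv$ is excluded.

\subsection{Unipotent representations via $K$-motives}
Each block contains a \emph{generalized Springer motive} $\Pp_\cc$, whose endomorphism algebra is an idempotent truncation of $\Ss_\cc$. Let $\Hh_\cc$ be the generic affine Hecke algebra attached to $\cc$ in \cite{L95a,AMS}.

\begin{theorem*}[Theorems \ref{thm:B} and \ref{thm:morita}]
Let $G$ be the product of a connected reductive group and a finite cyclic group. Then $\End(\Pp_\cc)\cong\Hh_\cc$, and the thick subcategory generated by $\Pp_\cc$ is $\D_{\mathrm{perf}}(\Hh_\cc)$. At every value of $\vv$ that is not a root of unity, $\Pp_\cc$ generates its block.
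\end{theorem*}
For $G$ connected and the datum given by a maximal torus, $\Pp_\cc$ is the Springer motive and we recover the complexification of Eberhardt's theorem. Generation can fail at roots of unity, see Example~\ref{ex:root}.

The condition $\rho(\sigma)=1$ means that $\Nn/(G\times\Gm)$ misses some unipotent blocks, already for $G=\mathrm{SL}_2$. A trivially acting group $\mu_n$ repairs this. Let $\check G$ be a split reductive group over a non-Archimedean local field $F$ with residue field $\mathbb F_q$, and let $G$ be its dual group.

\begin{theorem*}[Theorem \ref{thm:C}]
For $n$ sufficiently divisible and $\zeta\in\mu_n$ primitive, there is an equivalence
$$\DK(\Nn/(G\times\mu_n\times\Gm))_{\zeta,\,\vv=\sqrt q}\simeq\DK(\pt)\otimes\prod_{\chi\in H^1(F,\check G)}\D(\Rep^{\mathrm u}(\check G_\chi(F))),$$
where $\Rep^{\mathrm u}$ denotes unipotent representations and $\check G_\chi$ runs over the pure inner twists.
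\end{theorem*}

\subsection{Cuspidality and formality}
The main obstacle is that Betti realization is not known to be conservative. The vanishing theorems for cuspidal local systems therefore do not automatically hold for motives. We prove them in Section~\ref{sec:cusp} by induction. The Mackey formula shows that an induced motive has constant endomorphisms. Purity then forces $\Mm^\vee\otimes\Mm$ to be constant for each isotypic part $\Mm$ of its generic stalk. So $\Mm$ vanishes as soon as its Euler characteristic does, and the latter is known from Lusztig's work.

Sections~\ref{sec:fixed} and~\ref{sec:ind} provide the tools. In Section~\ref{sec:hecke}, we identify the Hecke algebra by computing leading coefficients as Euler classes.

\subsection{Relation to earlier work}
For constructible sheaves and $D$-modules, generalized Springer decompositions of derived categories are due to Rider--Russell \cite{RR}, Gunningham \cite{Gu} and Solleveld \cite{So2}. They lead to graded Hecke algebras. Kato \cite{Ka} and Antor \cite{An} realize affine Hecke algebras with unequal parameters in $K$-theory, using exotic spaces instead of cuspidal local systems. Realizations by coherent sheaves on stacks of Langlands parameters are given in \cite{BCHN,Zh}.

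Landim \cite{La} constructs weight structures on $K$-motives and states a decomposition of our category indexed by Levi subgroups, without computing the summands. We do not use it. The summands there are described as spans of parabolically induced objects, and Example~\ref{ex:root} shows that such a span can be smaller than a block.

Several of our methods have known sources. The fixed point functors categorify the localization theorem \cite{Th}. The induction follows Lusztig's treatment of graded Lie algebras \cite{L95b}, and our generators are modelled on spiral induction \cite{LY}. The Mackey formula has constructible analogues in \cite{Gu,BH}. The purity argument is a variant of Totaro's criterion for a motive to be Tate \cite{To}. The description of Hecke algebras by zeros and poles goes back to \cite{GKV}.

Our proofs need complex coefficients, so they do not recover the integral statement of \cite{Eb}. We do not identify the algebras for general disconnected groups, as one would need to do for ramified Langlands parameters.

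\section{$K$-motives and fixed points}\label{sec:fixed}
We set up a conservative family of functors from equivariant to non-equivariant $K$-motives.

\subsection{Conventions}
Varieties are quasi-projective over $\C$, and stacks are quotients by linearized actions of linear algebraic groups. We let $\DK(\Xx)$ be the category of $\C$-modules in $\mathrm{Mod}_{\mathrm{KGL}}(\mathrm{SH}(\Xx))$, formed along $K(\pt)\to\mathbb Z\to\C$. We use the following properties, see \cite{Ho1,Ho2} and \cite[Sections 2 and 3]{Eb}.
\begin{enumerate}
\item[(K1)] There are functors $f^*$ for all morphisms and $f_*,f_!,f^!$ for quasi-projective ones. They preserve colimits and satisfy base change, localization and the projection formula. For $f$ smooth, $f^*\simeq f^!$. Pullback along a torsor under a vector bundle is fully faithful. Hence so is pullback along $X/H_0\to X/H$ for a Levi factor $H_0\subset H$.
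\item[(K2)] $\DK(\Xx)$ is compactly generated by the $f_!\un$ for $f$ smooth, and also by the $f_*\un$ for $f$ projective.
\item[(K3)] $\Maps(\un,\un)=KH(\Xx)\otimes_{K(\pt)}\C$. For projective maps $f,f'$ with smooth sources $\Yy,\Yy'$, the spectrum $\Maps(f_!\un,f'_!\un)=G(\Yy\times_\Xx\Yy')\otimes_{K(\pt)}\C$ is connective.
\end{enumerate}
Retracts of the objects $f_!\un$ in (K3) are called \emph{pure}. For $H$ reductive, the endomorphism spectrum of $\un_{\Bc H}$ is the complexified representation ring $R(H)$. So $\DK(X/H)$ is $R(H)$-linear.

The category $\Vv=\DK(\pt)$ is rigid and contains $\D(\C)$ as a full subcategory. We call an object of $\Vv$ \emph{constant} if it is a vector space in degree zero. Each $\DK(\Xx)$ has $\Vv$-valued mapping objects $\iHom$. A family of compact objects $\Pp$ \emph{generates} if the functors $\iHom(\Pp,-)$ are jointly conservative. If a single $\Pp$ generates and $\iEnd(\Pp)$ is a constant algebra $E$, then the Barr--Beck--Lurie theorem gives
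\begin{equation}\label{eq:morita}
\DK(\Xx)\simeq\Vv\otimes\D(E),
\end{equation}
where $\D(E)$ is the derived category of right modules.

\subsection{Fixed point functors}
A \emph{point} $a$ of $H$ is a diagonalizable subgroup $A\subset H$ with an injective homomorphism $X^*(A)\to\kappa^\times$, for some field $\kappa\supset\C$. A $\kappa$-valued element of a diagonalizable subgroup defines a point, with $A$ the smallest subgroup containing it. We write $X^a=X^A$.

\begin{lemma}\label{lem:phi}
There are symmetric monoidal functors $\Phi_a\colon\DK(X/H)\to\DK(X^a)\otimes\kappa$ that intertwine $f^*,f_*,f_!,f^!$ for an equivariant map $f$ with the same functors for $f^a$.
\end{lemma}
\begin{proof}
Pull back to $X/A$ and extend scalars along $R(A)\to\kappa$. Both steps commute with the four functors.

If $X^a=\emptyset$, then $X$ is stratified by pieces carrying an invertible function of some weight $\chi\ne1$. There, $1-\chi$ is both zero and invertible, so the resulting category vanishes. By localization, restriction to $X^a$ is therefore an equivalence in general.

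If $A$ acts trivially, then $\DK(X)\otimes R(A)\to\DK(X\times\Bc A)$ is fully faithful. Indeed, on the two families in (K2) this is the identity $KH(Y\times\Bc A)=KH(Y)\otimes R(A)$. Over $\kappa$ the functor is essentially surjective, since a generator $f_!\un$ becomes $f^a_!\un$.

These two equivalences define $\Phi_a$. They commute with $f^*$ and $f_!$, and hence with their right adjoints.
\end{proof}

For a representation $V$ of $A$, put $e(V)=\det(1-a^{-1}\mid V)$. Let $f$ be an equivariant affine space bundle whose fibre $V$ over a fixed point has $V^a=0$. Then at this point
\begin{equation}\label{eq:euler}
\Phi_a\text{ turns the isomorphism }f^*\simeq f^!\text{ into multiplication by }e(V)^{-1}.
\end{equation}
This holds because for the zero section $z$, the composite $z^*\simeq z^!\to z^*$ is the Euler class, while $\Phi_a$ turns $z^!\to z^*$ into the identity. Compare \cite[5.11]{CG}.

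A closed point $x\in X^a$ gives a map $x\colon\Bc A\to X/H$. We put $\Mm_{a,x}=\Phi_a(x^*\Mm)$ and $\Mm^!_{a,x}=\Phi_a(x^!\Mm)$.

\begin{lemma}\label{lem:cons}
Let $H$ have finitely many orbits on $X$. If all $\Mm_{a,x}$ vanish, or if all $\Mm^!_{a,x}$ vanish, then $\Mm=0$.
\end{lemma}
\begin{proof}
By localization and (K1), we may assume that the stack is the classifying stack of a reductive group. Write it as $X/\mathrm{GL}_m$ with $X$ homogeneous, and let $T$ be the diagonal torus. Pullback to $X/T$ is conservative. Indeed, it factors through the flag bundle $p$, and the trace splits $\un\to p_*\un$ because the structure sheaf of a flag variety has Euler characteristic one.

If $\Mm\neq0$, then $\Mm\otimes_{R(T)}\kappa\ne0$ for some residue field $\kappa$ of $R(T)$, since the residue fields generate $\D(R(T))$ under colimits and shifts \cite{Ne}. Let $a$ be the corresponding point and $r\colon X/A\to X/T$. The group $T/A$ is a torus. By localization, $r_*r^*\Mm$ is the Koszul complex of $\Mm$ on the elements $1-\chi$, for $\chi$ in a basis of $X^*(T/A)$. These elements vanish in $\kappa$. Hence $\Phi_a\Mm\ne0$.

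Finally, $X^a$ is a finite disjoint union of orbits of the centralizer of $A$. The pullback of $\Phi_a\Mm$ along the orbit map of $x$ is the pullback of $\Mm_{a,x}$ from a point. With complex coefficients, pullback along a smooth surjection of varieties is conservative \cite{CD}.
\end{proof}

\subsection{Isolated components}
Let $H$ be reductive, $\tS\subset H$ a central torus and $\sigma\in H$ a semisimple element with $Z_H(\sigma)^0=\tS$. Put
$$\Theta=\sigma\tS,\qquad C=\langle\sigma\rangle\tS,\qquad\Gamma=N_H(\Theta)/C,\qquad\Gamma_0=Z_H(\sigma)/C.$$
The group $\Gamma$ is finite, and $\Gamma/\Gamma_0$ acts freely on $\Theta$ by translations. Every semisimple element of $\sigma H^0$ is conjugate into $\Theta$, see \cite{St}. The characteristic function of the conjugates of $\sigma H^0$ cuts out a summand $\DK(\Bc H)_\Theta$. Similarly, $\Theta$ cuts out a summand $\un_\Theta$ of the unit on $\Bc C$. Let $\iota\colon\Bc C\to\Bc H$.

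\begin{lemma}\label{lem:isolated}
The functor $\iota^*(-)\otimes\un_\Theta$ identifies $\DK(\Bc H)_\Theta$ with the category of $\Gamma$-equivariant $\Oo(\Theta)$-modules in $\Vv$. For $a\in\Theta(\kappa)$, the functor $\Phi_a$ is the fibre at $a$. Moreover, $\iota_!\un_\Theta\simeq\iota_*\un_\Theta$, and this object corresponds to $\Oo(\Theta)\rtimes\Gamma$.
\end{lemma}
\begin{proof}
On $\Bc C$ we have $\iEnd(\un_\Theta)=\Oo(\Theta)$. For $a\in\Theta(\kappa)$, the group $C/A$ is a torus. So the Koszul complex above shows that $\iHom(\un_\Theta,\Mm)=0$ implies $\Phi_a\Mm=0$. By Lemma~\ref{lem:cons} and \eqref{eq:morita}, the summand $\DK(\Bc C)_\Theta$ is the category of $\Oo(\Theta)$-modules in $\Vv$.

The functor $\DK(\Bc H)_\Theta\to\DK(\Bc C)_\Theta$ is conservative by Lemma~\ref{lem:cons}. It preserves colimits and has the left adjoint $\iota_!$, so it is monadic. By base change, the fibre of the monad at $a$ is computed on the set of $h\in H/C$ with $h^{-1}ah\in\Theta$. This is the finite set $\Gamma$. Hence the natural map from $\bigoplus_{g\in\Gamma}g^*$ to the monad is an isomorphism. The same finiteness gives $\iota_!\un_\Theta\simeq\iota_*\un_\Theta$.
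\end{proof}
In particular, $\Gamma$-equivariant vector bundles on $\Theta$ define objects on $\Bc H$. They are summands of multiples of $\iota_!\un_\Theta$ and have constant mapping objects.

\section{Induction and restriction}\label{sec:ind}
We collect the formal properties of induction along a cocharacter. All cocharacters are rational.

Let $V$ be a representation of a reductive group $H$ and $\xi$ a cocharacter of $H$. Consider
$$V^\xi/H^\xi\xleftarrow{\ \pi\ }V_{\xi\ge0}/H_{\xi\ge0}\xrightarrow{\ \mu\ }V/H\quad\text{and}\quad V^\xi/H^\xi\xleftarrow{\ p\ }V_{\xi\ge0}/H^\xi\xrightarrow{\ i\ }V/H.$$
We put
$$\Ind_\xi=\mu_!\pi^*,\qquad\Res^*_\xi=p_!i^*,\qquad\Res^!_\xi=p_*i^!.$$
By (K1), mapping objects on $V_{\xi\ge0}/H_{\xi\geq0}$ can be computed on $V_{\xi\ge0}/H^\xi$. Hence $\Res_\xi^*$ is left adjoint and $\Res_\xi^!$ is right adjoint to $\Ind_\xi$. Induction preserves compact and pure objects. Base change gives $\Ind_\xi\Ind_{\xi'}\simeq\Ind_{\xi+\epsilon\xi'}$ for a cocharacter $\xi'$ of $H^\xi$ and small $\epsilon>0$.

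\begin{lemma}\label{lem:mackey}
The object $\iHom(\Ind_{\xi'}\Ff',\Ind_\xi\Ff)$ has a finite filtration with pieces
$$\iHom\bigl(\Res^*_\xi(w\Ff'),\Res^!_{w\xi'}\Ff\bigr).$$
Here $w$ runs over representatives of $H_{\xi\ge0}\backslash H/H_{\xi'\ge0}$ such that $w\xi'$ commutes with $\xi$.
\end{lemma}
\begin{proof}
By base change, the object is $\iHom(q'^*\pi'^*\Ff',q^!\pi^*\Ff)$ on the fibre product $\Zz$ of $\mu'$ and $\mu$, with projections $q',q$. Filter by supports along the Bruhat strata $\Zz_w$. Replacing $\xi'$ by $w\xi'$, we may assume that $w=1$.

By (K1), we may replace $\Zz_w$ by the quotient of $V_{\xi\ge0}\cap V_{\xi'\ge0}$ by $H^\xi\cap H^{\xi'}$. There, the two objects become the $*$-pullback of $\Ff'$ and the $!$-pullback of $\Ff$. By homotopy invariance, we may drop the summand $V_{\xi>0}\cap V_{\xi'>0}$. What remains is the fibre product of $(V^{\xi'})_{\xi\ge0}$ and $(V^\xi)_{\xi'\ge0}$ over $V^\xi\cap V^{\xi'}$. Base change gives the claim.
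\end{proof}

\begin{lemma}\label{lem:costalk}
Let $a$ be a point of $H^\xi$ and $x\in(V^\xi)^a$. Assume that $\operatorname{Lie}(H)^a_{\xi>0}\cdot x=V^a_{\xi>0}$. Then $(\Res^!_\xi\Mm)^!_{a,x}\simeq\Mm^!_{a,x}$.
\end{lemma}
\begin{proof}
The left-hand side is the cohomology of $Y=x+V^a_{\xi>0}$ with coefficients in the $!$-restriction of $\Phi_a\Mm$. The orbit of $x$ under the unipotent group $H^a_{\xi>0}$ is open and closed in $Y$, and the orbit map has a section. So $Y/A\to V/H$ factors through $x\colon\Bc A\to V/H$. Now use homotopy invariance.
\end{proof}

\section{Cuspidality and formality}\label{sec:cusp}
We describe $K$-motives first on graded Lie algebras and then on the nilpotent cone.

\subsection{Cuspidal data}\label{sec:data}
Let $G$ be reductive. Let $\tG=G\times\Gm$ act on $V=\lgg$ by $(g,t)x=t^{-2}\mathrm{Ad}(g)x$, and denote the projection to $\Gm$ by $\vv$. A \emph{grading} is a cocharacter $\lambda$ of $\tG$ with $\langle\vv,\lambda\rangle=1$. For a grading, $V_{\lambda\ge0}\subset\Nn$.

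A homomorphism $\phi\colon\mathrm{SL}_2\to G$ gives a nilpotent element $x$ and a grading $\psi(t)=(\phi(\mathrm{diag}(t,t^{-1})),t)$ that fixes $x$. We recall two standard facts:
\begin{equation}\label{eq:jm}
Z_G(\phi)\times\psi(\Gm)\text{ is a Levi factor of }Z_{\tG}(x),\qquad V_{\psi\ge0}\subset[\lgg,x].
\end{equation}
By the first, any diagonalizable group that fixes $x$ commutes with $\psi$ for a suitable choice of $\phi$.

For a torus $\tS\subset\tG$ containing a grading, put $\Yy_{\tS}=V^{\tS}/\tG^{\tS}$. This stack has finitely many points. We always take $\tS$ \emph{saturated}, that is, maximal among the tori with the same $V^{\tS}$ and $\tG^{\tS}$. Induction to $\Yy_{\tS}$ along $\xi\notin\tS$ starts from some $\Yy_{\tS'}$ with $\tS'\supsetneq\tS$.

A \emph{discrete datum} consists of a torus $S\subset G$, a semisimple element $\sigma$ and a homomorphism $\phi$, commuting with each other, such that $Z_G(S,\sigma,\phi)^0=S$. We put
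$$M=Z_G(S,\sigma),\qquad\Pi=Z_M(\phi)/S=\pi_0Z_M(x),\qquad\tS=S\,\psi(\Gm).$$
Then $\tS$ is saturated and $S=Z(M^0)^0$. By \eqref{eq:jm}, $x$ lies in the open orbit $j\colon\Bc H\to\Yy_{\tS}$, where $H=Z_G(S,\phi)\times\psi(\Gm)$. Lemma~\ref{lem:isolated} applies to $\Theta=\sigma\tS$, with $\Gamma_0=\Pi/\langle\sigma\rangle$.

An irreducible representation of $\Pi$ is \emph{cuspidal} if its restriction to $\pi_0Z_{M^0}(x)$ is a sum of cuspidal representations in the sense of \cite{L84}.

\begin{definition}
A \emph{cuspidal datum} $\cc=(S,\sigma,\phi,\rho)$ is a discrete datum with an irreducible cuspidal representation $\rho$ of $\Pi$ such that $\rho(\sigma)=1$. We take cuspidal data up to conjugation and translation of $\sigma$ by $S$. There are finitely many.

A \emph{cuspidal motive} on $\Yy_{\tS}$ is an object $j_!Q$, where $Q$ is a $\Gamma$-equivariant vector bundle on some $\Theta$ whose fibres are sums of cuspidal representations.
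\end{definition}

\begin{lemma}\label{lem:constant}
Let $\Ff=j_!Q$ and $\Ff'=j'_!Q'$ be cuspidal motives on $\Yy_{\tS}$ and $\Yy_{\tS'}$. Assume that both are killed by $\Res^*$ and $\Res^!$ along all cocharacters outside $\tS$ and $\tS'$, respectively. Induce both to $V/\tG$, or both to some $\Yy_{\tS''}$. Then $\iHom(\Ind_{\xi'}\Ff',\Ind_\xi\Ff)$ is constant. It is filtered by the spaces $\Hom_\Gamma(wQ',Q)$, where $w$ runs over those double cosets that carry $(\tS',\Theta',x')$ to $(\tS,\Theta,x)$.
\end{lemma}
\begin{proof}
A piece in Lemma~\ref{lem:mackey} vanishes unless $w\xi'\in\tS$ and $\xi\in w\tS'$. In that case $w\tS'=\tS$ by saturation. As $j_!$ is fully faithful, Lemma~\ref{lem:isolated} computes the remaining pieces.
\end{proof}

\subsection{Euler characteristics}
We need the following consequence of the generalized Springer correspondence \cite[Section 6]{L84} and of \cite[Theorem 24.8]{L86}.
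\begin{enumerate}
\item[(L)] Let $M'U'$ be a proper parabolic subgroup of a connected reductive group $M^0$, and let $x\in\operatorname{Lie}(M^0)$ be nilpotent. Let $(x',\rho')$ be a cuspidal pair for the Levi factor $M'$, and put
$$Y^0=\{m\in M^0/Z(M')^0U'\mid m^{-1}x\in x'+\operatorname{Lie}(U')\}.$$
The $\rho'$-isotypic part of $H_c^*(Y^0)$ lies in even degrees and contains no cuspidal representation of $\pi_0Z_{M^0}(x)$. Every non-cuspidal irreducible representation occurs for some $(M',x',\rho')$ and any $U'$.
\end{enumerate}
Indeed, up to an even shift, this isotypic part is a multiple of the stalk of Lusztig's induced complex.

Fix a discrete datum $(S,\sigma,\phi)$. Consider a second one, denoted by primes, with $\tS'\supsetneq\tS$. Let $e'\in\C[\Gamma_0']$ be the central idempotent belonging to the cuspidal representations, and put $\Ff'=j'_!(e'\iota'_!\un_{\Theta'})$. Every cuspidal motive for $\Theta'$ is a summand of a multiple of $\Ff'$. Let $\Pp=\Ind_\xi\Ff'$ be an induction to $\Yy_{\tS}$. For $a\in\Theta(\kappa)$, decompose the stalk under $\Gamma_0$ as
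$$\Pp_{a,x}=\bigoplus_\rho\rho\otimes\Pp_\rho.$$

\begin{lemma}\label{lem:dim}
Up to extension of scalars, $\Pp_\rho$ is a dualizable object of $\Vv$ that does not depend on $a$. If $\rho$ is cuspidal, then $\dim\Pp_\rho=0$. If not, then $\dim\Pp_\rho\ne0$ for some such $\Pp$.
\end{lemma}
\begin{proof}
Let $L=G^S$. After subtracting a cocharacter of $\tS$ and perturbing, we may assume that $\xi$ lies in $S'$ and $L^\xi=G^{S'}$. Put $U=L_{\xi>0}$ and
$$Y^+=\{g\in(L\times\Gm)/C'U\mid g^{-1}x\in x'+\operatorname{Lie}(U),\ g^{-1}\sigma g\in\Theta'U\}.$$
Let $Y\subset Y^+$ be the part with $g\in\tG^{\tS}$. The motive $\Pp$ is a summand of the direct image of $\un$ from the variety $\tG^{\tS}\times^{C'U^{\tS}}(x'+\operatorname{Lie}(U))^{\tS}$, on which $\tS$ acts trivially. By Lemma~\ref{lem:phi},
$$\Pp_{a,x}=e'(Y\to\pt)_!\un\otimes\kappa.$$
This proves the first claim. Categorical traces are preserved by the tensor functors from $\mathrm{SH}(\pt)\otimes\C$ to $\Vv$ and to complexes of vector spaces. So $\dim\Pp_\rho$ is the multiplicity of $\rho$ in the Euler characteristic of $e'H^*_c(Y)$.

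We first study $Y^+$, which is defined whenever $S'\supsetneq S$. Semisimple elements of $\Theta'U$ are $U$-conjugate into $\Theta'$. Hence $Y^+$ is a finite disjoint union of pieces on which $g$ ranges over one $M^0$-orbit. On a given piece, we may conjugate the primed datum so that $\sigma'=\sigma$. The piece is then the quotient by a power of $\sigma$ of the variety $Y^0$ in (L), with $M'=Z_{M^0}(S')$ and $U'=U^\sigma$. So $e'H_c^*(Y^+)$ is even and has no cuspidal constituent.

Conversely, let $\rho$ be non-cuspidal and let $\rho^0$ be a constituent of its restriction to $\pi_0Z_{M^0}(x)$. Choose $(M',x',\rho')$ as in (L) such that $\rho^0$ occurs, and take $S'=Z(M')^0$ and $\sigma'=\sigma$. Since $\rho(\sigma)=1$, the representation $\rho^0$ occurs in the corresponding piece. The $\Pi$-translates of this piece contribute the representation induced from $\langle\sigma\rangle\pi_0Z_{M^0}(x)$. This contains $\rho$ by Frobenius reciprocity.

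The torus $\psi(\Gm)$ acts on $Y^+$ and commutes with the finite group actions on cohomology. As $e'H^*_c(Y^+)$ is even, the localization theorem shows that $e'H^*_c((Y^+)^\psi)$ is even and is isomorphic to it as a representation of $\Pi$. Finally, $(Y^+)^\psi$ is the disjoint union of the varieties $Y$ for finitely many $L$-conjugates of the primed datum with $\tS'\supset\tS$. The remaining claims follow.
\end{proof}

\subsection{Graded Lie algebras}
\begin{theorem}\label{thm:graded}
Let $\tS$ be a saturated torus containing a grading.
\begin{enumerate}
\item Every cuspidal motive $\Ff=j_!Q$ on $\Yy_{\tS}$ satisfies $\Res^*_\xi\Ff=\Res^!_\xi\Ff=0$ for all $\xi\notin\tS$. Moreover, $j_!Q\simeq j_*Q$ and $\Ff$ is pure.
\item The inductions of cuspidal motives from all $\Yy_{\tS'}$ with $\tS'\supseteq\tS$ generate $\DK(\Yy_{\tS})$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use descending induction on $\dim\tS$.

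\emph{Step 1. If $\Res^!_\xi\Mm=0$ for all $\xi\notin\tS$, then $\Mm^!_{a,x}=0$ unless $x$ lies in the open orbit and $a\in\Theta(\kappa)$ for a discrete datum belonging to $\tS$ and $x$.}

Choose $\phi$ for $x$ such that $\psi$ commutes with $A\tS$. If $\psi\notin\tS$, then Lemma~\ref{lem:costalk} applies with $\xi=\psi$, by \eqref{eq:jm} and complete reducibility. If $\psi\in\tS$, then $V^{\tS}\subset[\lgg,x]$. So $x$ lies in the open orbit, its stabilizer $H$ is reductive, and Lemma~\ref{lem:costalk} applies to every cocharacter of $Z_H(A)$. This gives the vanishing unless $Z_H(A)^0=\tS$. In the remaining case, $a\in\sigma\tS(\kappa)$ for a discrete datum.

\emph{Step 2. In Lemma~\ref{lem:dim}, we have $\Pp_\rho=0$ for $\rho$ cuspidal.}

By induction and Lemma~\ref{lem:constant}, $\Pp$ is pure and $\iEnd(\Pp)$ is constant. Take $a\in\Theta(\C)$ and consider the natural maps
$$\iEnd(\Pp)\to\iEnd(j^*\Pp)\to\Ee:=(\Pp_{a,x}^\vee\otimes\Pp_{a,x})^{\Gamma_0}=\bigoplus_\rho\Pp_\rho^\vee\otimes\Pp_\rho.$$
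Apply $\Maps(\Mm,-)$ for a pure $\Mm\in\Vv$. By (K3), the first map becomes a retract of a restriction map in $G$-theory to an open substack. It is thus a map of connective spectra that is surjective on $\pi_0$. By Lemma~\ref{lem:isolated}, the second map is the projection to the summand of $\Theta$, followed by base change along the surjection $\Oo(\Theta)^\Gamma\to\C$. So it is surjective on $\pi_0$ as well.

Write $\Pp$ as a retract of $f_!\un$, with $f$ projective and with smooth source. The fibre of $f$ over the open orbit is smooth and projective, and so is its $a$-fixed locus. Hence $\Ee$ is pure. Taking $\Mm=\Ee$, we find that $\Ee$ is a retract of $\iEnd(\Pp)$, so it is constant. Therefore $\Pp_\rho^\vee\otimes\Pp_\rho\simeq\un^{\oplus m}$ with $m=(\dim\Pp_\rho)^2=0$. Since $\Pp_\rho$ is a retract of $\Pp_\rho\otimes\Pp_\rho^\vee\otimes\Pp_\rho$, it vanishes.

\emph{Step 3. Proof of (1).}

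By Step 2, all fibres of the $\Oo(\Theta)^\Gamma$-module $\iHom(\Ff,\Pp)=\iHom(Q,j^*\Pp)$ vanish. So it is zero for every $\Pp$ as in Lemma~\ref{lem:dim}. Let $\xi\notin\tS$. By adjunction, transitivity of induction and (2) for larger tori, the compact object $\Res^*_\xi\Ff$ is left orthogonal to a generating family. Hence it is zero.

The motive $\Ff$ is a summand of a multiple of $g_!\un$, where $g\colon\tG^{\tS}/C\to V^{\tS}$ is the orbit map. For a point $a$ commuting with $\xi$, the motive $g^a_!\un$ is equivariant for the linear action of $\xi$. Braden's theorem \cite{Br} holds for such motives by \cite[Section 2]{CHS}. It passes to $\DK$, which on varieties is obtained from rational motives by extension of scalars \cite{CD}. Braden's map is natural, so it is an isomorphism on summands as well. Thus
$$\Phi_a\Res^!_{-\xi}\Ff\simeq\Phi_a\Res^*_\xi\Ff=0,$$
and $\Res^!_{-\xi}\Ff=0$ by Lemma~\ref{lem:cons}. By Step 1, the $!$-restriction of $\Ff$ to the complement of the open orbit vanishes. This means $j_!Q\simeq j_*Q$.

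Together with Lemma~\ref{lem:isolated}, this shows that the natural map $g_!\un\to g_*\un$ is an isomorphism on the summands in question. The map factors through $\bar g_!\un$, where $\bar g$ is a smooth equivariant compactification of $g$. So $\Ff$ is pure.

\emph{Step 4. Proof of (2).}

Let $\Mm$ be right orthogonal to the given family. By induction, $\Res^!_\xi\Mm=0$ for $\xi\notin\tS$. By Step 1 and Lemma~\ref{lem:cons}, $\Mm=j_*j^*\Mm$, and it suffices to show that $\Mm_{a,x}=\bigoplus\rho\otimes\Mm_\rho$ vanishes for $a\in\Theta(\kappa)$. For every $\Pp$ in the family, the fibre at $a$ of $\iHom(j^*\Pp,j^*\Mm)=0$ is $\bigoplus\Pp_\rho^\vee\otimes\Mm_\rho$. For each $\rho$ there is a $\Pp$ with $\dim\Pp_\rho\ne0$, either by Lemma~\ref{lem:dim} or because $\rho$ is cuspidal. Then $\un$ is a retract of $\Pp_\rho\otimes\Pp_\rho^\vee$, and so $\Mm_\rho=0$.
\end{proof}

\subsection{The nilpotent cone}
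For each cuspidal datum $\cc$, choose a nonzero equivariant vector bundle $Q_\cc$ on $\Theta$ whose fibres are sums of $\Gamma$-conjugates of $\rho$. Since $\Gamma/\Gamma_0$ acts freely, every other such bundle is a summand of a multiple of $Q_\cc$. Put $\Ff_\cc=j_!Q_\cc$.

For a grading $\lambda\in\tS$ with $V^\lambda/\tG^\lambda=\Yy_{\tS}$, put
$$\Pp_{\cc,\lambda}=\Ind_\lambda\Ff_\cc\in\DK(\Nn/\tG)\subset\DK(V/\tG).$$
The pair $(V_{\lambda\ge0},\tG_{\lambda\ge0})$ takes finitely many values. Choosing one $\lambda$ for each, we define
$$\Ss_\cc=\End\Bigl(\bigoplus_\lambda\Pp_{\cc,\lambda}\Bigr).$$

\begin{theorem}\label{thm:A}
The algebras $\Ss_\cc$ are flat over $\C[\vv^{\pm1}]$, and there is a $\C[\vv^{\pm1}]$-linear equivalence
$$\DK(\Nn/\tG)\simeq\Vv\otimes\prod_\cc\D(\Ss_\cc).$$
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:graded}(1) and Lemma~\ref{lem:constant}, the mapping objects between the $\Pp_{\cc,\lambda}$ are constant and flat over $\C[\vv^{\pm1}]$, and they vanish for distinct cuspidal data.

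Let $\Mm$ be right orthogonal to all $\Pp_{\cc,\lambda}$. By Theorem~\ref{thm:graded}(2) and transitivity, $\Res^!_\psi\Mm=0$ for every grading $\psi$. Given $a$ and $x\in\Nn^a$, choose $\phi$ for $x$ such that $\psi$ commutes with $A$. By \eqref{eq:jm} and Lemma~\ref{lem:costalk}, $\Mm^!_{a,x}=0$. So $\Mm=0$ by Lemma~\ref{lem:cons}, and \eqref{eq:morita} applies.
\end{proof}

\section{Affine Hecke algebras and local Langlands}\label{sec:hecke}
We compute the endomorphisms of the parabolically induced generators and apply the result to $p$-adic groups. Until Section~\ref{sec:padic}, we assume that $G=G^0\times\mu_n$.

\subsection{Affine Hecke algebras}\label{sec:aha}
Fix a cuspidal datum $\cc$, with $\sigma$ of finite order. Put $L=G^S$. Let $N$ be the normalizer of $\sigma S$ in $Z_G(\phi)$, and let $N_\rho\subset N$ be the stabilizer of $\rho$. We define
$$T_\cc=\Theta/(N_\rho\cap L),\qquad W=N_\rho/(N_\rho\cap L),\qquad\Oo=\Oo(T_\cc),\qquad\Kk=\operatorname{Frac}\Oo.$$
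The variety $T_\cc$ is a torsor under a torus, so $\Oo$ is factorial.

Let $\la=X_*(S)\otimes\mathbb R$ and $\exp(y)=\sigma e^{2\pi iy}$. A \emph{wall} is an affine hyperplane $h\subset\la$ such that the connected centralizer $G_h$ of $\exp(h)$ is larger than $M^0$. Every root of $S$ in $\lgg$ is constant on some wall.

The group $M^0$ is a maximal Levi subgroup of $G_h$ and carries a cuspidal pair. Let $\pm\beta$ be the indivisible roots of $S$ in $\lgg_h=\operatorname{Lie}(G_h)$, and write $\langle m\rangle$ for the irreducible $\mathrm{SL}_2$-module of dimension $m$. By \cite[2.8--2.13]{L88}, there is an integer $c_h\ge2$ such that the root spaces on the ray of $\beta$ are given by one of
\begin{equation}\label{eq:jordan}
\begin{aligned}
\lgg_{h,\beta}&=\langle1\rangle\oplus\langle3\rangle\oplus\dots\oplus\langle c_h-1\rangle,&\quad\lgg_{h,2\beta}&=0,\\
\lgg_{h,\beta}&=\langle2\rangle\oplus\langle4\rangle\oplus\dots\oplus\langle c_h-1\rangle,&\quad\lgg_{h,2\beta}&=\langle1\rangle.
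\end{aligned}
\end{equation}

Let $\widehat N$ be the group of pairs consisting of an element of $N/S$ and a lift to $\la$ of its action on $\exp(\la)$. The kernel of its action on $\la$ is $\Pi$. By \eqref{eq:jordan}, the group $Z_{G_h}(\phi)^0$ has maximal torus $S$ and semisimple rank one. The nontrivial element of its Weyl group, together with the reflection in $h$, defines $r_h\in\widehat N$. By construction, $gr_hg^{-1}=r_{gh}$ for $g\in\widehat N$. In particular, $r_h$ commutes with $\Pi$ and fixes $\rho$.

So $W$ contains the reflections in all linear root hyperplanes. As $N_G(L)/L$ acts freely on their chambers, $W=N_G(L)/L$ is a reflection group that permutes the chambers simply transitively. Fix a chamber. It determines simple reflections and opposite nilradicals $\lu,\lu^-$.

For a wall $h$, let $\beta_h$ be the affine function that vanishes on $h$ and whose linear part is the positive indivisible root of $G_h$. Cover $\Theta$ by $\la_\C\times\C$ via $(y,r)\mapsto\exp(y)\psi(e^{2\pi ir})$. Let $h^0$ and $h^\pm$ be the hyperplanes $\beta_h(y)=0$ and $\beta_h(y)=\pm c_hr$. For $w\in W$, put
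$$\Delta_w=\sum_h(h^+-h^0),$$
summed over the walls whose positive root occurs in $\lu\cap w\lu^-$. This descends to an algebraic divisor on $T_\cc$, see \eqref{eq:mu} below.

\begin{definition}
The \emph{affine Hecke algebra} $\Hh_\cc\subset\Kk\rtimes W$ is generated by $\Oo$ and the elements $\delta_s(s-1)$. Here $s$ runs over the simple reflections and $\delta_s\in\Kk$ has divisor $\Delta_s$.
\end{definition}
This is the algebra of \cite[Section 5]{L95a} and \cite[Section 3]{AMS}, with all parameters equal to $\vv$; see \cite[Section 2]{So1} for a summary. Indeed, in the notation of \cite[3.8, 5.1]{L89}, an affine Hecke algebra is generated by its Bernstein subalgebra and the elements $s(\mathcal G(\alpha))(s-1)$. The labels in those sources are chosen so that the graded Hecke algebra at each wall $h$ has parameter $c_h$. This says that $s(\mathcal G(\alpha))$ has divisor $\Delta_s$.

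\subsection{An equivariant vector bundle}
The next lemma rules out twists by $2$-cocycles.
\begin{lemma}\label{lem:bundle}
There is an $N_\rho/S$-equivariant algebraic vector bundle $Q_\rho$ on $\sigma S$ on whose fibres $\Pi$ acts by $\rho$.
\end{lemma}
\begin{proof}
It suffices to extend $\rho$ to its stabilizer $\widehat N_\rho$. Indeed, after a twist by a character, the extension has determinant of finite order. Then $X_*(S)$ acts by a character of finite order, and $Q_\rho=(\la_\C\times\rho)/X_*(S)$ is algebraic.

The reflections in the walls generate a Coxeter group $W^*$. If two walls meet at $y$, their elements $r_h$ lie in the Weyl group of $Z_G(\exp y,\phi)^0$, which acts faithfully on $S$. So the $r_h$ satisfy the Coxeter relations, and $\widehat N_\rho=W^*\rtimes\Omega$, where $\Omega\supset\Pi$ is the stabilizer of an alcove. It remains to extend $\rho$ to $\Omega$.

The alcove is the product of a bounded set and $\mathfrak z=X_*(Z(G^0))\otimes\mathbb R$. So it contains a point $y$ that $\Omega$ fixes up to $\mathfrak z$. Put $t=\exp y$, so that $Z_G(t)^0=M^0$. We obtain a homomorphism
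$$\Omega\to\pi_0Z_{G_{\mathrm{ad}}}(t)\times\mu_n\times\mathfrak z$$
with kernel $\Pi^0=\pi_0Z_{M^0}(\phi)$. By Steinberg's connectedness theorem \cite{St}, the commutator with $t$ embeds the first factor into the centre of $G_{\mathrm{sc}}$. Hence $\Omega/\Pi^0$ is abelian.

Let $\rho^0$ be a constituent of $\rho|_{\Pi^0}$, with stabilizer $\Omega'\subset\Omega$. It suffices to extend $\rho^0$ to a representation $\tilde\rho^0$ of $\Omega'$. Indeed, $\rho$ is then induced from $\tilde\rho^0\otimes\chi$ for a character $\chi$ of $(\Pi\cap\Omega')/\Pi^0$. This character extends to $\Omega'/\Pi^0$, and $\Omega=\Pi\Omega'$, so we may induce to $\Omega$.

The obstruction is an alternating pairing on $\Omega'/\Pi^0$, given by commutators of intertwiners. Pull back to the simple factors $G_i$ of $G_{\mathrm{sc}}$, where $\rho^0$ becomes $\boxtimes\rho_i$ and $t$ has components $t_i$. The pairing is a product of alternating pairings, pulled back from the subgroups of $Z(G_i)$ formed by the $[g,t_i]$ with $g\in\Omega'$. Such a pairing is trivial if the subgroup is cyclic.

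Otherwise $G_i=\mathrm{Spin}_{4m}$ and the subgroup is the whole centre. Since $\rho_i(gt_ig^{-1})=\rho_i(t_i)$, the representation $\rho_i$ is trivial on the centre. So we may work in $\mathrm{SO}_{4m}$. As $\mathrm{GL}_d$ has no cuspidal pair for $d>1$, the connected centralizer of $t_i$ is $\mathrm{SO}(U)\times\mathrm{SO}(U')\times\mathrm{GL}_1^k$, where $U,U'$ are the $\pm1$-eigenspaces. The elements of $\Omega'$ preserve or exchange $U$ and $U'$. The group $\pi_0Z_{\mathrm O(U)}(\phi)$ is abelian, and likewise for $U'$. So $\rho_i$ is a character, and it extends to the product of these two groups. If some element of $\Omega'$ exchanges $U$ and $U'$, choose the two extensions to correspond under it. The character then extends to the wreath product. So this pairing is trivial too.
\end{proof}

\subsection{The generalized Springer motive}
Pull $Q_\rho$ back to $\Theta$, and let $Q_\cc$ be its induction from $N_\rho\cap L$ to $N\cap L$. Then $\Ff=\Ff_\cc$ satisfies $\End(\Ff)=\Oo$ and $w\Ff\simeq\Ff$ for $w\in W$.

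Call a grading $\lambda=\psi+\xi$ with $\xi\in S$ \emph{large} if, for every root $\alpha$ of $S$, the number $|\langle\alpha,\xi\rangle|-2$ exceeds all weights of $\phi$ on $\lgg$. As $W$ is transitive on chambers, $\Pp_\cc=\Pp_{\cc,\lambda}$ is the same for all large $\lambda$. It is parabolically induced from $L$.

\begin{theorem}\label{thm:B}
There is an isomorphism $\End(\Pp_\cc)\cong\Hh_\cc$ of $\C[\vv^{\pm1}]$-algebras. The thick subcategory generated by $\Pp_\cc$ is $\D_{\mathrm{perf}}(\Hh_\cc)$.
\end{theorem}
\begin{proof}
The second claim follows from the first and Lemma~\ref{lem:constant}. Take $\xi$ in the fixed chamber and put $E=\End(\Pp_\cc)\supset\Oo$.

\emph{Step 1. A triangular representation.}
By Lemma~\ref{lem:constant}, $E$ is filtered by supports on the strata $\Zz_w$, with one piece $\Hom(w\Ff,\Ff)\cong\Oo$ for each $w\in W$. We order $W$ compatibly with $d(w)=\dim(\lu\cap w\lu^-)$, which is the dimension of the corresponding Bruhat cell.

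Let $\eta$ be the generic point of $\Theta$, so that $A=C$. We compute $(\Pp_\cc)_{\eta,x}$ by Lemma~\ref{lem:phi}. A fixed point $w$ of $\tG/\tG_{\lambda\ge0}$ contributes only if $\eta$ is conjugate into $w\Theta$ within the Levi subgroup $w\tG^{\tS}w^{-1}$. This forces $w\tS=\tS$, and we may take $w\in N$. Such fixed points are isolated and are indexed by $W$. Hence
$$(\Pp_\cc)_{\eta,x}=\bigoplus_{w\in W}(w\Ff)_{\eta,x}.$$
The group $N_\rho$ acts semilinearly, commutes with $E$ and permutes the summands transitively. Projection to the summand $w=1$ therefore identifies $\Hom_{N_\rho}((Q_\rho)_\eta,(\Pp_\cc)_{\eta,x})$ with $\Kk$. We obtain a homomorphism
$$E\to\End_{\Kk^W}(\Kk)=\Kk\rtimes W,\qquad y\mapsto\sum_wk_w(y)\,w,$$
where $k_w(y)$ is the matrix entry of $y$ from the summand $w$ to the summand $1$.

This entry is the localization of $y$ at a fixed component inside $\Zz_w$. So it vanishes if $\Zz_w$ misses the support of $y$. Suppose that $\Zz_w$ is open in the support, and let $\bar y\in\Oo$ be the restriction of $y$ to it. The identification in Lemma~\ref{lem:mackey} uses $f^*\simeq f^!$ for four affine space bundles. Their fibres are $V_{\lambda>0}$, $\lgg_{\lambda>0}$ and the intersections of these with their $w$-translates. By \eqref{eq:euler},
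$$k_w(y)=\gamma_w\bar y,\qquad\gamma_w=\frac{e\bigl((\lu\cap w\lu^-)\otimes\vv^{-2}\bigr)}{e(\lu\cap w\lu^-)}.$$
In particular, the representation is faithful. Moreover, $\gamma_{ww'}=\gamma_w\,w(\gamma_{w'})$ when lengths add.

For a simple reflection $s$, the closure of $\Zz_s$ meets only the strata of $1$ and $s$ among those indexed by $W$. So $E$ contains an element $T_s=\gamma_ss+g_s$ with $g_s\in\Kk$. The product of the $T_s$ along a reduced word for $w$ is $\gamma_ww$ plus terms with smaller $d$. By triangularity, these products form an $\Oo$-basis of $E$.

\emph{Step 2. Zeros and poles.}
Decompose $\lu\cap s\lu^-$ under $\langle\sigma\rangle S\times\mathrm{SL}_2$. A summand $\chi\boxtimes\langle m\rangle$ contributes
$$\frac{1-\chi^{-1}\vv^{m+1}}{1-\chi^{-1}\vv^{1-m}}$$
to $\gamma_s$. Its contribution to $s(\gamma_s)$ is the same expression with $\chi$ inverted. Pull back to $\la_\C\times\C$ and group the divisors according to the walls on which $\chi=1$. In both cases of \eqref{eq:jordan} the sum telescopes, and we get
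\begin{equation}\label{eq:mu}
\dv\bigl(\gamma_s\,s(\gamma_s)\bigr)=\sum_h(h^++h^--2h^0)=\Delta_s+s\Delta_s.
\end{equation}
The sum is over the walls parallel to the hyperplane of $s$. The three families of hyperplanes are distinguished by the sign of their slope, so each descends to $T_\cc$.

\emph{Step 3. Normalization.}
The $\Oo$-module $E\cdot1\subset\Kk$ is finitely generated. Its reflexive hull is the intersection of its localizations at the height one primes of $\Oo^W$, so it is $E$-stable. It has the form $f\Oo$ since $\Oo$ is factorial. Conjugating by $f$ multiplies $\gamma_w$ by $w(f)/f$, which preserves the product rule and \eqref{eq:mu}. So we may assume that $E$ preserves $\Oo$.

Subtracting $T_s(1)$, we may take $T_s=\gamma_s(s-1)$. Then $\gamma_s(s(b)-b)\in\Oo$ for all $b\in\Oo$. Hence $\gamma_s$ has at most simple poles, and only along divisors that $s$ fixes pointwise.

Put $d_w=\dv(\gamma_w)-\Delta_w$. By the product rule and \eqref{eq:mu}, this is a $1$-cocycle of $W$. Since $d_s+sd_s=0$, the divisor $d_s$ has no $s$-stable component. Along all other prime divisors, $\gamma_s$ and $s(\gamma_s)$ are regular. So by \eqref{eq:mu}, the cocycle takes values in the permutation module spanned by the images of the $h^\pm$. Permutation modules of finite groups have vanishing $H^1$. Therefore $d_w=\dv(f)-w\dv(f)$ for some $f\in\Kk$ whose divisor is supported on the $h^\pm$.

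Now $\delta_s=\gamma_s\,s(f)/f$ has divisor $\Delta_s$, and $f^{-1}T_sf=\delta_ss-\gamma_s$. The difference $\delta_s-\gamma_s$ has at most simple poles, along divisors fixed pointwise by $s$. These divisors are stable under $\psi(\Gm)$, unlike the $h^\pm$. So $f$ is a unit along them, and $s(f)/f$ restricts to $1$. Hence $\delta_s-\gamma_s\in\Oo$, and $f^{-1}Ef=\Hh_\cc$.
\end{proof}

\subsection{Specialization}
For $v\in\C^\times$, a subscript $v$ denotes base change along $\vv\mapsto v$.

\begin{theorem}\label{thm:morita}
If $v$ is not a root of unity, then $\Pp_\cc$ generates its block at $v$. Hence
$$\DK(\Nn/\tG)_v\simeq\Vv\otimes\prod_\cc\D(\Hh_{\cc,v}).$$
\end{theorem}
\begin{proof}
Let $\Mm\in\DK(\Nn/\tG)_v$. By adjunction and Lemma~\ref{lem:isolated}, $\iHom(\Pp_{\cc,\lambda},\Mm)=0$ if and only if $(\Res^!_\lambda\Mm)_{a,x}$ has no $\rho$-isotypic part for all $a\in\Theta(\kappa)$ with $\vv(a)=v$. Assume this for large gradings, and let $\lambda$ and $a$ be arbitrary.

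Choose a homomorphism $\kappa^\times\to\Q$ that sends $v$ to $1$. Composing it with $a\colon X^*(C)\to\kappa^\times$ gives a grading $\nu\in\tS$ that acts trivially on $V^a$. After perturbing $\lambda$, the grading $\lambda'=\nu+R(\lambda-\nu)$ is large for $R\gg0$. By construction, $V^a_{\lambda\ge0}=V^a_{\lambda'\ge0}$.

The functor $p_*i^!$ for the subspace $V_{\lambda\ge0}\cap V_{\lambda'\ge0}$ maps naturally to both $\Res^!_\lambda$ and $\Res^!_{\lambda'}$. Both maps become isomorphisms under $\Phi_a$. So the condition holds for $\lambda$ as well. Now apply Theorems~\ref{thm:A} and~\ref{thm:B} and \eqref{eq:morita}.
\end{proof}

\begin{example}\label{ex:root}
Let $G=\mathrm{SL}_2$, let $\cc$ be the datum of the maximal torus and let $v=i$. For a suitable $\lambda$, the motive $\Pp_{\cc,\lambda}$ is supported at the origin. If $\Pp_\cc$ generated the block, $\Pp_{\cc,\lambda}$ would be a summand of a multiple of $\Pp_\cc$.

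For $a=(\mathrm{diag}(i,-i),i)$, the variety $\Nn^a$ is a union of two lines $\ell_1,\ell_2$. We have $\Phi_a\Pp_\cc=\un_{\ell_1}\oplus\un_{\ell_2}$ and $\Phi_a\Pp_{\cc,\lambda}=\un_{\{0\}}^{\oplus2}$. Every composite $\un_{\{0\}}\to\un_{\ell_k}\to\un_{\{0\}}$ is a multiple of the Euler class of a trivial line bundle, and so is zero. Hence $\Pp_\cc$ does not generate.
\end{example}

\subsection{Representations of $p$-adic groups}\label{sec:padic}
Let $G$ be connected and dual to the split group $\check G$ over $F$. The pure inner twists $\check G_\chi$ are indexed by the characters $\chi$ of $\pi_0Z(G)$.

Consider data $(S,\sigma,\phi,\rho)$ as in Section~\ref{sec:data}, but without the condition $\rho(\sigma)=1$. Those for which $Z(G)$ acts on $\rho$ by $\chi$ are the Bernstein components of unramified enhanced Langlands parameters for $\check G_\chi$. To match the conventions of \cite{AMS,So1}, pull $\rho$ back to $G_{\mathrm{sc}}$. The definition of $\Hh_\cc$ in Section~\ref{sec:aha} applies to all these data. We use the following theorem of Lusztig \cite{L95a} for adjoint groups and of Solleveld \cite[Proposition 3, Theorem 4]{So1} in general.
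\begin{enumerate}
\item[(U)] These data correspond bijectively to the unipotent Bernstein blocks of $\check G_\chi(F)$. The block of $\cc$ is equivalent to the category of modules over $\Hh_{\cc,\sqrt q}$.
\end{enumerate}

Each $\rho(\sigma)$ is a root of unity. Let $n$ be a common multiple of their orders, and let $\zeta\in\mu_n$ be primitive. A subscript $\zeta$ denotes the summand cut out by the corresponding idempotent of $R(\mu_n)$.

\begin{theorem}\label{thm:C}
There is an equivalence
$$\DK(\Nn/(G\times\mu_n\times\Gm))_{\zeta,\sqrt q}\simeq\DK(\pt)\otimes\prod_\chi\D(\Rep^{\mathrm u}(\check G_\chi(F))).$$
The thick subcategory generated by the $\Pp_\cc$ corresponds to the product of the bounded derived categories of finitely generated unipotent representations.
\end{theorem}
\begin{proof}
The blocks in the $\zeta$-summand belong to the cuspidal data $(S,(\sigma,\zeta),\phi,\rho\boxtimes\varepsilon)$ of $G\times\mu_n$, where $\varepsilon$ is a character of $\mu_n$ with $\rho(\sigma)\varepsilon(\zeta)=1$. By the choice of $n$, each $(S,\sigma,\phi,\rho)$ determines exactly one $\varepsilon$. The factor $\mu_n$ does not change $T_\cc$, $W$ or the walls, so it does not change $\Hh_\cc$.

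The equivalence now follows from Theorem~\ref{thm:morita} and (U), since affine Hecke algebras are isomorphic to their opposites. The last claim holds because the algebras $\Hh_{\cc,\sqrt q}$ are Noetherian of finite global dimension.
\end{proof}

For arbitrary $n$, the same proof yields exactly the blocks with $\rho(\sigma)^n=1$. For example, let $G=\mathrm{SL}_2$ and let $D$ be the quaternion algebra over $F$. The two unramified characters of $D^\times/F^\times$ correspond to $\sigma=\pm1$, with $\rho$ the sign character. Only one of them appears on $\Nn/(G\times\Gm)$.

\end{document}
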